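\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\th{\theta}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\O{\Omega}
\def\cA{\mathcal A}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{On the critical exponent for semilinear generalized Tricomi equations in mixed type domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip
Lupo and Payne proved that the Tricomi problem for $|y|^{m-1}y\,u_{xx}+u_{yy}+|u|^{p-1}u=0$ has no nontrivial regular solution in a star-shaped domain if $p$ exceeds the Sobolev exponent $p_S=1+8/m$. We study the range $1<p<p_S$ for all $m\ge1$. For every such $p$ there is a star-shaped domain with a positive solution, so their exponent is optimal. For every such $p$ there is also a star-shaped domain with no nontrivial bounded solution. Hence, in contrast with elliptic equations, subcritical growth does not guarantee existence for any $p>1$. In Tricomi's normal domain, positive solutions exist for $p$ near $1$, and nonexistence begins strictly below $p_S$. For $m=1$, where $p_S=9$, it holds for all $p\ge8$.

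\medskip
{\bf Keywords:} Generalized Tricomi equation, mixed type equation, critical exponent, positive solution, multiplier, topological degree

\smallskip
{\bf Mathematics Subject Classification:} 35M12, 35B33, 35B09

\section{Introduction}

Ruan, Witt and Yin [14] solved $\p_t^2u-t^{2l-1}\Delta u=f(t,x,u)$ across $t=0$ for small times, under a subcritical growth condition on $f$. Their Remark 1.5 points out that existence and uniqueness become delicate for pure powers. In this paper we ask what subcritical growth implies for the pure power in the classical boundary value problem of mixed type,
\begin{equation}\label{P}
\left\{\begin{aligned}
&Lu+|u|^{p-1}u=0\quad\text{in }\O,\qquad L=K(y)\p_x^2+\p_y^2,\\
&u=0\quad\text{on }\si\cup AC,
\end{aligned}\right.
\end{equation}
where $K(y)=|y|^{m-1}y$, $m\ge1$ and $p>1$. Put
$$\al=\frac2{m+2},\qquad \be=\frac{1-\al}2,\qquad \rho=\al|y|^{1/\al},\qquad p_S=1+\frac{2\al}\be=1+\frac8m .$$

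Let $A=(-\ell,0)$ and $B=(0,0)$, and let $I$ be the open segment $AB$. A {\it Tricomi domain} is a set $\O=\O^+\cup I\cup\O^-$ of the following form. The elliptic part $\O^+$ is enclosed by $I$ and a simple arc $\si\subset\{y>0\}$ joining $A$ to $B$. The hyperbolic part
$$\O^-=\{y<0:\ -\ell+\rho<x<-\rho\}$$
is enclosed by $I$ and the characteristics $AC$ and $BC$.

We call $\O$ {\it star-shaped} if $\Phi_{-h}\O\subset\O$ for all $h>0$, where $\Phi_h(x,y)=(e^hx,e^{\al h}y)$. We call it {\it regular} if, in the $(x,\rho)$-plane, $\si$ is smooth up to its endpoints and transversal to the axis there, and $x+\ell\ge\delta\rho^2$ in $\O^+$ for some $\delta>0$. The {\it normal domain}, given by $\O^+=\{y>0: x(x+\ell)+\rho^2<0\}$, is regular and star-shaped.

Let $V$ be the completion of $C_c^\infty(\O^+\cup I)$ in the norm $\|v\|_V^2=\int_{\O^+}(Kv_x^2+v_y^2)$, and let $\Pi=\{y<0,\ x+\rho<0\}$. A {\it solution} of \eqref{P} is a function $u\in L^\infty(\O)$ such that $u|_{\O^+}\in V$ and the extension of $u$ by zero satisfies the equation in $\mathcal D'(\O\cup\Pi)$. Since $AC$ is characteristic, classical solutions in $C^1(\overline\O)$ are included. A solution is {\it positive} if $u\ge0$ in $\O$ and $u>0$ in $\O^+$. We prove the following.

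\hd{Theorem 1.1.} {\it Let $m\ge1$.

(i) If $p\ge p_S$, then \eqref{P} has only the zero solution in every regular star-shaped domain.

(ii) For every $p\in(1,p_S)$ there is a regular star-shaped domain in which \eqref{P} has a positive solution, and there is another one in which it has only the zero solution.

(iii) For the normal domain there are $1<p_1\le p_2<p_S$ such that \eqref{P} has a positive solution for $1<p<p_1$, and only the zero solution for $p\ge p_2$. If $m=1$, one can take $p_2=8$.}

\hd{Remark 1.1.} {\it For $m=2l-1$ and $t=-y$, $L$ is the operator of [14] in one space dimension. In terms of the homogeneous dimension $Q_0=(m+4)/2$ used there, $p_S=(Q_0+2)/(Q_0-2)$.}

\hd{Remark 1.2.} {\it For regular solutions and $p>p_S$, part (i) is due to Lupo and Payne [9]. We prove it here so that all three parts refer to one class of solutions. The main results are (ii) and (iii).}

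\hd{Remark 1.3.} {\it The two alternatives in (ii) have a geometric meaning. Solutions exist when the hyperbolic part is small (Theorem 4.2). They do not exist, with any sign, when the elliptic part is a thin lens (Theorem 5.2). Existence for $p$ near $1$ holds in every Tricomi domain (Theorem 4.1).}

\hd{Remark 1.4.} {\it We do not determine the exact set of exponents for which a given domain carries a solution. In particular, we do not claim that $p_2=8$ is optimal.}

\medskip
For the Dirichlet problem in the degenerate elliptic region, $p_S$ separates existence from nonexistence, by the mountain pass theorem and the Pohozaev identity; see [17]. Lupo and Payne [9] found that the nonexistence half of this picture survives for \eqref{P}. Critical growth, other boundary conditions and other operators were treated in [10], [11], [13]. The existence half is harder, because \eqref{P} is not variational. Known tools include the maximum principle [1] and the principal eigenvalue [8]. Scholl [15] obtained generalized solutions for other nonlinearities, including the power with the opposite sign. To our knowledge, neither existence nor nonexistence of nontrivial solutions of \eqref{P} was known for any $p\in(1,p_S)$. The critical exponents of the Cauchy problem in the hyperbolic region [7] concern a different question.

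Let us describe the proof. Following Tricomi's classical reduction, we replace the hyperbolic region by a boundary condition on $I$ that contains a one-sided fractional derivative. This gives a positive solution operator $L^q\to L^\infty$. Existence then follows from fixed point and degree arguments, with a priori bounds in the spirit of [4], [6]. For nonexistence we use the $a$-$b$-$c$ method (see [5], [12]) in self-similar variables centred at $B$. The dilation multiplier of [9] cannot go below $p_S$. We give it a weight that vanishes on $BC$, as Antonini and Merle [2] did for wave equations in a backward cone, and we add a component transversal to the sonic line. The weight creates positivity in $\O^-$, and the transversal component carries it into $\O^+$.

The linear theory is in \S2 and the multiplier identity is in \S3. Existence is proved in \S4 and nonexistence in \S5. Theorem 1.1 is deduced in \S6.

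\section{Preliminaries and $L^\infty$ estimates for the linear Tricomi problem}

We consider
\begin{equation}\label{lin}
Lu+g=0\ \text{ in }\O,\qquad u=0\ \text{ on }\si\cup AC,
\end{equation}
with solutions understood as in \S1. Functions on $\O$ are extended by zero. We write $X=x+\ell$, let $y_0$ be an upper bound for $y$ in $\O^+$, and fix $q=2+1/\al+1/\be$.

In $y<0$ put $t=-y$, and let $\rho,\rho_1$ correspond to $t,t_1$. Let $E_R(x)=(x^2-R^2)^{-(1+\al)/2}$ for $x>R$, and $E_R(x)=0$ otherwise. Let $\mathcal I,\mathcal K$ be the modified Bessel functions of order $\al/2$. The integral representation of $\mathcal K$ and Gegenbauer's addition theorem [18, \S6.3, \S11.41] give
\begin{align*}
\int_0^\infty e^{-\la x}E_R(x)\,dx&=C(\la/R)^{\al/2}\mathcal K(\la R),\\
\int_0^\pi R^{-\al/2}\mathcal K(\la R)\sin^\al\vartheta\,d\vartheta&=C'(\la\rho\rho_1)^{-\al/2}\mathcal I(\la\rho)\mathcal K(\la\rho_1)\qquad(\rho<\rho_1).
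\end{align*}
Here $C,C'>0$, and in the second line $R^2=\rho^2+\rho_1^2-2\rho\rho_1\cos\vartheta$. Define
$$P_t=C_1tE_\rho,\qquad S_{t,t_1}=C_2\,tt_1\int_0^\pi E_R\sin^\al\vartheta\,d\vartheta .$$
For suitable $C_1,C_2>0$, the Laplace transforms of these kernels are as follows. That of $P_t$ is $\Psi(\la^\al t)$, where $\Psi$ is the decaying solution of $\Psi''=t^m\Psi$ with $\Psi(0)=1$. That of $S_{t,t_1}$ is the Dirichlet Green function of $-\p_t^2+\la^2t^m$ on $t>0$ (compare [14, (2.15)]). In particular, $P_t$ is a probability density. Put $c_m=-\Psi'(0)>0$ and
$$P\tau=P_t*\tau,\qquad Sg=\int_0^\infty S_{t,t_1}*g(\cdot,-t_1)\,dt_1,\qquad Hg=\int_0^\infty P_t*g(\cdot,-t)\,dt .$$
The operator with Laplace symbol $\la^\al$ is
\begin{equation}\label{march}
\p_+^\al\tau(x)=\frac{\al}{\Gamma(1-\al)}\int_0^\infty\frac{\tau(x)-\tau(x-h)}{h^{1+\al}}\,dh .
\end{equation}

\hd{Lemma 2.1.} {\it (i) The operators $S$ and $H$ have nonnegative kernels. For $(x,y)\in\O^-$,
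$$|Hg(x)|+|Sg(x,y)|\le C\|g\|_{L^q(\O^-\cap\{x_1\le x\})},$$
where $C$ depends only on $m$ and an upper bound for $\ell$.

(ii) Let $g\in L^\infty(\O^-)$. The bounded solutions of $Lu+g=0$ in $\Pi$ that vanish outside $\O^-$ are exactly the functions $u=P\tau+Sg$ with $\tau\in L^\infty(I)$. Their traces at $y=0$, as distributions on $I$, are $u=\tau$ and $u_y=c_m\p_+^\al\tau-Hg$.}

\hd{Proof.} (i) Since $q>1/\be$, we have $\|E_R\|_{L^{q'}}=CR^{-\al-1/q}$. Hence $\|P_t\|_{L^{q'}}=Ct^{-1/(\al q)}$, which is locally in $L^{q'}(dt)$. Since $R\ge\max(\rho,\rho_1)\sin\vartheta$, Minkowski's inequality gives $\|S_{t,t_1}\|_{L^{q'}}\le C\max(t,t_1)^{1-1/(\al q)}$. Both kernels are supported in $x\ge0$, and (i) follows.

(ii) The Laplace transform in $x$ shows that $P\tau+Sg$ solves the equation and has the stated traces. It vanishes for $x-\rho<-\ell$, because $P_t$ is supported in $x\ge\rho$ and $S_{t,t_1}$ in $x\ge|\rho-\rho_1|$.

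Conversely, a bounded solution $u$ is $C^1$ in $t\ge0$ with values in distributions of $x$, by the equation. So it has a bounded trace $\tau$. Let $v$ be a mollification in $x$ of $u-P\tau-Sg$ at scale $\delta$. Then $v_{tt}=t^mv_{xx}$ for $x+\rho<-\delta$, $v(x,0)=0$, and $v=0$ for $x-\rho<-\ell-\delta$. The energy $\int(t^mv_x^2+v_t^2)\,dt$ over $\{t>0: x+\rho<-2\delta\}$ is nonincreasing in $x$. Hence $v=0$ there, and we let $\delta\to0$. \hfill$\square$

\medskip
We turn to the elliptic part. By scaling, $\int_0^\infty(|w'|^2+y^m\xi^2|w|^2)\,dy\ge C^{-1}|\xi|^\al|w(0)|^2$. Since $y^m$ is increasing, the Fourier transform in $x$ and Sobolev's inequality give
\begin{equation}\label{trace}
\|v(\cdot,y)\|_{L^{1/\be}}\le C\|v(\cdot,y)\|_{\dot H^{\al/2}}\le C\|v\|_V\qquad(y\ge0,\ v\in V).
\end{equation}
Therefore the form
$$\cA(u,v)=\int_{\O^+}(Ku_xv_x+u_yv_y)+c_m\langle\p_+^\al u(\cdot,0),v(\cdot,0)\rangle$$
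is bounded on $V$.

Let $\tau\in H^{\al/2}$, $\la\ge0$ and $\varphi=(\tau-\la)_+$. Then
$$\int(\tau(x)-\tau(x-h))\varphi(x)\,dx\ge\int(\varphi(x)-\varphi(x-h))\varphi(x)\,dx\ge0 .$$
So $\langle\p_+^\al\tau,\varphi\rangle\ge0$ by \eqref{march}. In the same way $\langle\p_+^\al\tau,\tau\rangle\ge0$. Thus
\begin{equation}\label{coer}
\cA(u,u)\ge\|u\|_V^2,\qquad \cA(u,(u-\la)_+)\ge\|(u-\la)_+\|_V^2 .
\end{equation}

The equation holds across $I$ exactly when the traces of $u$ and $u_y$ from the two sides agree. By Lemma 2.1, a bounded function $u$ with $u|_{\O^+}\in V$ therefore solves \eqref{lin} if and only if
\begin{equation}\label{red}
\cA(u,v)=\int_{\O^+}gv+\int_I(Hg)v\quad(v\in V),\qquad u=P(u|_I)+Sg\ \text{ in }\O^- .
\end{equation}

\hd{Lemma 2.2.} {\it Let $U\in V$ and $\la_0\ge0$. Assume that $\cA(U,v)\le\int_{\O^+}gv+\int_Ig_0v$ for all $v=(U-\la)_+$ with $\la\ge\la_0$. Then, in $\O^+$ and on $I$,
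$$U\le\la_0+C(\|g\|_{L^q(\O^+)}+\|g_0\|_{L^q(I)}).$$}

\hd{Proof.} Let $M$ be the sum of the two norms. Let $n(\la)$ be the area of $\{U>\la\}$ plus the length of $\{U|_I>\la\}$. By \eqref{trace}, \eqref{coer} and H\"older's inequality,
$$(\la'-\la)\,n(\la')^\be\le CM\,n(\la)^{1-\be-1/q}\qquad(\la'>\la\ge\la_0).$$
Since $1-\be-1/q>\be$, Stampacchia's iteration lemma [16, Lemme 4.1] applies. \hfill$\square$

\hd{Theorem 2.3.} {\it For $g\in L^q(\O)$, \eqref{red} has a unique solution $u=Gg$. The operator $G$ is bounded from $L^q$ to $L^\infty$ and compact on $L^q$. If $g\ge0$ and $g\not\equiv0$, then $Gg\ge0$ in $\O$ and $Gg>0$ in $\O^+$.}

\hd{Proof.} Existence and uniqueness follow from the Lax--Milgram lemma. Boundedness, and $Gg\ge0$ for $g\ge0$, follow from Lemmas 2.1 and 2.2.

Suppose $g\ge0$ and $Gg=0$ in $\O^+$. Then $g=0$ in $\O^+$ and $Hg=0$ on $I$. The kernel of $H$ is positive for $x_1+\rho<x$, so $g\equiv0$. The strong maximum principle now gives strict positivity.

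Let $g_n\rightharpoonup0$ in $L^q$. Then $Gg_n\rightharpoonup0$ in $V$, so $Gg_n\to0$ in $L^2_{loc}(\O^+)$ and in $L^2(I)$. Also $Sg_n\to0$ pointwise. All these functions are uniformly bounded, so $Gg_n\to0$ in $L^q(\O)$. \hfill$\square$

\medskip
Thus the solutions of \eqref{P} are the bounded solutions of $u=G(|u|^{p-1}u)$.

\hd{Lemma 2.4.} {\it Let $0\le w\in C^2(\overline{\O^+})$, with $w(\cdot,0)$ nondecreasing on $I$. Assume
$$-Lw\ge|g|\ \text{ in }\O^+,\qquad -w_y+\frac{c_m}{\Gamma(1-\al)}X^{-\al}w\ge|Hg|\ \text{ on }I .$$
Then $|Gg|\le w$ in $\O^+$.}

\hd{Proof.} Use $w1_I$ as the trace of $w$ in $\cA$. It lies in $H^{\al/2}$ because $\al<1$. By \eqref{march}, $\p_+^\al(w1_I)\ge X^{-\al}w/\Gamma(1-\al)$ on $I$. For $v=(\pm Gg-w)_+\in V$ we get, as in \eqref{coer}, $\|v\|_V^2\le\cA(\pm Gg-w,v)\le0$. \hfill$\square$

\medskip
Taking $w=C\ell^\al+y_0y-y^2/2$, we obtain
\begin{equation}\label{small}
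|Gg|\le C(\ell^\al+y)\|g\|_\infty\quad\text{in }\O^+\qquad(\ell\le1),
\end{equation}
where $C$ depends only on $m$ and $y_0$.

\section{Self-similar variables and a multiplier identity}

In $\{y>0\}$ put
$$x=-e^s\cos\th,\quad \rho=e^s\sin\th,\quad \phi=\int_0^\th\sin^{-2\be}\vartheta\,d\vartheta,\quad Y=\sin^\al\th,\quad Z=\cos\th .$$
In $\Pi$ put
$$x=-e^s\cosh\th,\quad \rho=e^s\sinh\th,\quad \phi=-\int_0^\th\sinh^{-2\be}\vartheta\,d\vartheta,\quad Y=-\sinh^\al\th,\quad Z=\cosh\th .$$
We have $e^{2s}=x^2+\al^2y^2K(y)$ and $Y=\al^\al e^{-\al s}y$. Hence $(s,\phi)$ are $C^3$ coordinates across the negative $x$-axis. The range of $\phi$ is bounded, and its infimum $-\phi_\infty$ corresponds to $BC$. The dilations $\Phi_h$ are the translations in $s$.

Let $\ka=K(Y)$, and let primes denote $d/d\phi$. Then
\begin{equation}\label{YZ}
Y'=\al Z,\qquad Z'=-\ka Y,\qquad \ka'=4\be\ka Z/Y .
\end{equation}
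For $\pm y>0$ we have $L=K\big(\p_x^2\pm(\p_\rho^2+2\be\rho^{-1}\p_\rho)\big)$, and so
$$L=\al^{-4\be}e^{-2\al s}\big(\ka(\p_s^2+2\be\p_s)+\p_\phi^2\big).$$
For a parameter $k\ge0$ set
$$j=\be+\frac k2,\qquad \La=\frac{k^2}4-\be^2,\qquad r=(p-1)j-2\al,\qquad z=\al^{4\be/(p-1)}e^{js}u .$$
The equation in \eqref{P} becomes
\begin{equation}\label{z}
\ka(z_{ss}-kz_s+\La z)+z_{\phi\phi}+e^{-rs}|z|^{p-1}z=0 .
\end{equation}
The outer unit normal in the $(s,\phi)$-plane is denoted by $(\nu_s,\nu_\phi)$. In a regular star-shaped domain, $\nu_s\ge0$ on $\si$.

The next lemma supplies the regularity needed to apply multipliers.

\hd{Lemma 3.1.} {\it Let $u$ solve \eqref{P} in a regular star-shaped domain. Then $|u|\le CX$ and $u_s\in L^\infty$.}

\hd{Proof.} Put $f=|u|^{p-1}u$.

\hd{Step 1. Decay at $A$.} Apply Lemma 2.4 with $w=C(X+\delta)^\al+y_0y-y^2/2$ and let $\delta\to0$. This gives $|u|\le C(X^\al+y)\le CX^{\al/2}$ in $\O^+$, where we used $\rho^2\le CX$. By Lemma 2.1, $|u|\le CX^{\gamma_0}$ in $\O$ for some $\gamma_0>0$.

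Let $\gamma=\min(1,p\gamma_0)$. Then $f$, $Hf$ and $Sf$ are $O(X^\gamma)$. Lemma 2.4 with $w=C(X+\delta)^\gamma(1+y_0^2-y^2)$, together with \eqref{red}, gives $|u|\le CX^\gamma$ in $\O$. After finitely many repetitions we reach $\gamma=1$.

\hd{Step 2. A boundary layer estimate.} Let $\O_h=\Phi_{-h}\O$ for small $h>0$. We claim that
\begin{equation}\label{layer}
|u|\le Ch\quad\text{in }\O^+\setminus\O_h^+ .
\end{equation}
Work in the $(x,\rho)$-plane. Let $O\in\si$ have height $\rho_0$ and distances $d_A,d_B$ from $A,B$. By transversality, $\rho_0\ge C^{-1}d_Ad_B$. After rescaling by $\rho_0$, the equation is uniformly elliptic near $O$ and the boundary is uniformly smooth. The boundary gradient estimate and Step 1 give $|\nabla u|\le Cd_A/\rho_0\le C/d_B$ within distance $\delta\rho_0$ of $O$, for a fixed $\delta>0$.

Each point of $\O^+\setminus\O_h^+$ lies within distance $hd_B$ of some $O\in\si$. If $hd_B\le\delta\rho_0$, the gradient bound gives \eqref{layer}. Otherwise $d_A\le Ch$, and Step 1 gives \eqref{layer}.

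\hd{Step 3. Difference quotients.} The function $u\circ\Phi_h$ solves \eqref{lin} in $\O_h$ with source $f_h=e^{2\al h}f\circ\Phi_h$. Put $v_h=u\circ\Phi_h-u$ and $g_h=f_h-f$, so that $|g_h|\le C(|v_h|+h)$. The pair $(v_h,g_h)$ satisfies \eqref{red} for test functions in the space $V_h\subset V$ associated with $\O_h$.

For $\la\ge Ch$, Steps 1 and 2 show that $(\pm v_h-\la)_+$ vanishes outside $\O_h^+$, and near the closed arc $\Phi_{-h}\overline\si$ except possibly at $B$. This function is bounded, and a cutoff at $B$ of size $\delta$ has energy $O(\delta^{2\be})$. Hence it belongs to $V_h$. By Lemma 2.2,
\begin{equation}\label{dq}
\|v_h\|_{L^\infty(\O^+)}+\|v_h\|_{L^\infty(I)}\le C\big(h+\|g_h\|_{L^q(\O^+)}+\|Hg_h\|_{L^q(I)}\big).
\end{equation}

Suppose that $M_h=\|v_h\|_{L^\infty(\O)}$ satisfies $M_h/h\to\infty$ along a sequence $h\to0$. Then $g_h/M_h$ is bounded. It tends weakly to zero in $L^q$, because $g_h=O(h)$ in distributions. By Lemma 2.1 and dominated convergence, $Hg_h$ and $Sg_h$ are $o(M_h)$ in $L^q$.

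Since $u\in H^1_{loc}(\O^+)$, both $v_h$ and $g_h$ are $o(M_h)$ in $L^q(\O^+)$. So the left side of \eqref{dq} is $o(M_h)$. By \eqref{red}, $v_h$ is then $o(M_h)$ in $L^q(\O^-)$, and so is $g_h$. Lemma 2.1(i) now shows that $v_h$ is $o(M_h)$ in $L^\infty(\O^-)$. This contradicts the definition of $M_h$. Thus $\|v_h\|_\infty\le Ch$, which means $u_s\in L^\infty$. \hfill$\square$

\medskip
Let $a,b,c$ be functions of $\phi$, and put
$$\mathcal Mz=az+bz_s+cz_\phi,\qquad \mathcal L=\tfrac12(\ka z_s^2+z_\phi^2-\La\ka z^2)-\frac{e^{-rs}|z|^{p+1}}{p+1}.$$
The product of the left side of \eqref{z} with $\mathcal Mz$ equals
\begin{equation}\label{div}
\p_s\big(\ka z_s\mathcal Mz-b\mathcal L-\tfrac k2\ka az^2\big)+\p_\phi\big(z_\phi\mathcal Mz-c\mathcal L-\tfrac12a'z^2\big)+\mathcal Q,
\end{equation}
where
$$\mathcal Q=Q_1z_s^2+Q_2z_\phi^2-(b'+k\ka c)z_sz_\phi+Q_3z^2+Q_4\frac{e^{-rs}|z|^{p+1}}{p+1}$$
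and
\begin{equation}\label{Q}
\begin{aligned}
Q_1&=\tfrac12(\ka c)'-\ka(kb+a),&\quad Q_2&=-a-\tfrac12c',\\
Q_3&=\tfrac12a''+\La\big(\ka a-\tfrac12(\ka c)'\big),&\quad Q_4&=rb+(p+1)a-c' .
\end{aligned}
\end{equation}

\hd{Theorem 3.2.} {\it Let $u$ solve \eqref{P} in a regular star-shaped domain, and let $k>0$. Let $a',b,c$ be Lipschitz. Assume that $a,b$ are constant and $c=0$ near $-\phi_\infty$, and that $b\nu_s+c\nu_\phi\ge0$ on $\si$. Then, with integrals taken in the $(s,\phi)$-plane,
\begin{equation}\label{id}
\iint_\O\mathcal Q+\frac12\int_\si(\ka z_s^2+z_\phi^2)(b\nu_s+c\nu_\phi)=0 .
\end{equation}}

\hd{Proof.} By Lemma 3.1, $|z|+|z_s|\le Ce^{js}$. In $\O^-$ we have $s+\th<\log\ell$ and $|\ka\,d\phi|=\sinh^{2\be}\th\,|d\th|$. Since $j>\be$, the function
$$F=(1+|\ka|)(z^2+z_s^2)+e^{-rs}|z|^{p+1}$$
is integrable over $\O$.

Near $\si$, away from its endpoints, $z$ is $C^2$ up to the boundary. In $\O\cup\Pi$ we mollify in $s$. This commutes with the linear part of \eqref{z}, and the mollified functions lie in $H^2_{loc}$. Multiplying their equation by $\zeta^2$ times the function itself, with $\zeta$ a cutoff, shows that $z_\phi\in L^2_{loc}$. So the mollifications converge in $H^1_{loc}$. Consequently the expression \eqref{div} vanishes in distributions, also across $I$ and $AC$. Moreover, if $\zeta$ vanishes near $A$ and for $s$ near $-\infty$, then
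\begin{equation}\label{cac}
\iint\zeta^2z_\phi^2\le C\iint\big(\zeta^2F+(|\ka|\zeta_s^2+\zeta_\phi^2)z^2\big).
\end{equation}
The support of such a $\zeta$ also avoids $BC$, because $s+\th<\log\ell$.

Let $N_\ve=\{|s-\log\ell|<\ve,\ |\phi|<\ve^\al\}$. On $N_{4\ve}$ we have $|z|\le C\ve$. So \eqref{cac} gives $\iint_{N_{2\ve}\setminus N_\ve}z_\phi^2\le C\ve^{1+\al}$, and also $z_\phi\in L^2(\O)$. Thus $\mathcal Q$ and the first flux in \eqref{div} are integrable.

Integrate \eqref{div} against cutoffs that vanish on $N_\ve$ and for $s<-1-1/\ve$, and that equal $1$ outside $N_{2\ve}$ when $s>-1/\ve$. The error near $A$ is at most
$$C\ve^{-1}\iint_{N_{2\ve}\setminus N_\ve}(1+z_\phi^2)=O(\ve^\al).$$
The error near $s=-1/\ve$ tends to zero by integrability. On $\si$ the gradient of $z$ is normal, which gives the boundary integrand in \eqref{id}. It is nonnegative, so we may let $\ve\to0$. \hfill$\square$

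\section{Existence of positive solutions}

\hd{Theorem 4.1.} {\it For every Tricomi domain there is $p_1>1$ such that \eqref{P} has a positive solution for $1<p<p_1$.}

\hd{Proof.} Fix a closed disc $E\subset\O^+$ and put $N(g)=|E|^{-1}\int_EGg$. By Theorem 2.3, $N(g)=\int g\psi$ with $\psi\in L^{q'}$ and $\psi>0$ almost everywhere. For $g\ge0$,
$$\|g\|_q^q\le\|g\|_\infty^q\,|\{\psi<\delta\}|+\delta^{-1}\|g\|_\infty^{q-1}N(g).$$
Hence for each $\ve>0$ there is $C_\ve$ such that
\begin{equation}\label{ehr}
\|Gg\|_\infty\le\ve\|g\|_\infty+C_\ve N(g)\qquad(g\ge0).
\end{equation}
Comparison with the Dirichlet Green function of a slightly larger disc gives $N(g)\ge\delta_0|E|^{-1}\int_Eg$ for $g\ge0$, with $\delta_0>0$.

Take $\ve=\delta_0/4$ and $M=\max(2,2C_\ve)$, and let $p>1$ satisfy $M^{p-1}\le2$. On the convex set
$$\mathcal C=\Big\{v\in L^q(\O):\ 0\le v\le M,\ \int_Ev\ge|E|\Big\}$$
define $Tv=G(v^p)/N(v^p)$. Jensen's inequality gives $N(v^p)\ge\delta_0$. By \eqref{ehr}, $0\le Tv\le M^p/4+C_\ve\le M$, and clearly $\int_ETv=|E|$. So $T$ is a continuous compact map of $\mathcal C$ into itself. By Schauder's theorem it has a fixed point $v$. Then $u=N(v^p)^{-1/(p-1)}v$ is a positive solution. \hfill$\square$

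\medskip
To reach all $p<p_S$, we attach a small hyperbolic region to a fixed elliptic domain. Let $D\subset\{y>0\}$ be a bounded domain whose closure meets $\{y=0\}$ only at $B$. Assume that $\p D\setminus\{B\}$ is smooth, and that near $B$ the domain is a sector $\{\th_1<\th<\th_2\}$ with $0<\th_1<\th_2<\pi$.

\hd{Theorem 4.2.} {\it Let $1<p<p_S$. There is $\ve>0$ such that \eqref{P} has a positive solution in every Tricomi domain with $\ell\le\ve$ and $\O^+\cap\{y>\ve\}=D\cap\{y>\ve\}$.}

\hd{Proof.} Let $G_D$ be the Dirichlet Green operator of $-L$ in $D$. Comparison with $y_0y-y^2/2$ gives $|G_Dg|\le y_0y\|g\|_\infty$. With elliptic estimates away from $B$, this shows that $G_D:L^\infty\to C_0(D)$ is compact. Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi\not\equiv0$, and consider
\begin{equation}\label{hom}
u=G_D(u_+^p+\la\chi),\qquad u\in C_0(D),\quad\la\ge0 .
\end{equation}
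Solutions satisfy $u\ge\la G_D\chi$. For large $\la$, $u^{p-1}$ would exceed the first Dirichlet eigenvalue of $-L$ on a fixed disc in $D$. Testing with the eigenfunction rules this out. So there is $\la_0$ such that \eqref{hom} has no solution for $\la\ge\la_0$.

\hd{Step 1. The solutions of \eqref{hom} are uniformly bounded.} In the $(s,\phi)$-plane, $D$ is a smooth domain with a straight end at $s=-\infty$, and $\ka$ lies between positive constants on it. Put $j_0=2\al/(p-1)$, so that $j_0>\be$. Let $w$ be the function $z$ for $j=j_0$. It solves \eqref{z} with $r=0$ and with a bounded source of compact support. Since $u$ is bounded, $w$ attains its maximum.

Suppose these maxima were unbounded over all solutions. Rescaling at the maximum points as in [6] would give a bounded positive solution of $\Delta U+U^p=0$, either in the plane or in a half-plane with zero boundary values. The first case is impossible, since positive superharmonic functions in the plane are constant. The second is impossible for every $p>1$ by Dancer's theorem [3]. Hence $w$, and then $\nabla w$, are uniformly bounded.

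Now take $k=0$, so that $r<0$, and integrate \eqref{div} over $D$ with $a=c=0$ and $b=1$. The end $s=-\infty$ contributes nothing, because $z$ and $\nabla z$ are $O(e^{\be s})$. The boundary term contains $\nu_s$, so it lives on a fixed compact set, as does the source. Both are therefore uniformly bounded, and
$$\iint_De^{-2(j_0-\be)s}w^{p+1}=\iint_De^{-rs}z^{p+1}\le C .$$
Since $w$ is uniformly Lipschitz, it follows that $w\to0$ as $s\to-\infty$, uniformly over all solutions.

Let $M=\max u$ be large, and define $y_1>0$ by $y_1^2(M^p+\la_0)=M$. In $D\cap\{y<y_1\}$ the maximum principle gives
$$u\le\max_{y=y_1}u+\tfrac12(M^p+\la_0)(y_1^2-y^2).$$
So $u\ge M/2$ at some point with $y\ge y_1$. On $D$, $w$ is comparable to $y^{2/(p-1)}u$. Thus $w\ge C^{-1}$ at that point, while $w\le C$ forces $y\le CM^{-(p-1)/2}$ there. For large $M$ this contradicts the uniform decay of $w$.

\hd{Step 2. The degree.} Let $Tv=G_D(v_+^p)$ on $C_0(D)$. The Leray--Schauder degree of ${\rm Id}-T$ is $0$ on large balls, by Step 1 and the homotopy \eqref{hom}. It is $1$ on small balls, because $p>1$. So it equals $-1$ on some shell $\mathcal U=\{\delta<\|v\|_\infty<M_0\}$.

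\hd{Step 3. Perturbation.} Regard $G$ and $G_D$ as operators on $L^\infty(\mathbb R^2)$, and put $\mathcal R=G-G_D$. Let $\|g\|_\infty\le1$. By \eqref{small}, $|\mathcal Rg|\le C\ve^\al$ for $0<y\le2\ve$. The maximum principle in $D\cap\{y>2\ve\}$ extends this bound to all $y>0$. In $\O^-$, Lemma 2.1 gives $|\mathcal Rg|\le C\ve^\al+C|\O^-|^{1/q}$. Hence $\|\mathcal R\|\to0$ as $\ve\to0$.

For $\|v\|_\infty\le M_0$ and small $\ve$, the contraction principle solves $u=v+\mathcal R(u_+^p)$. The solution $u=\Sigma(v)$ is continuous in $v$, and $\|\Sigma(v)-v\|_\infty\le C\|\mathcal R\|$. The map $v\mapsto G_D(\Sigma(v)_+^p)$ is compact and uniformly close to $T$ on $\overline{\mathcal U}$. By Step 2 it has a fixed point $v\in\mathcal U$. Then $u=\Sigma(v)$ is nonzero and satisfies $u=G(u_+^p)$. By Theorem 2.3 it is a positive solution. \hfill$\square$

\section{Nonexistence of nontrivial solutions}

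\hd{Theorem 5.1.} {\it If $\O$ is regular and star-shaped and $p\ge p_S$, then \eqref{P} has only the zero solution.}

\hd{Proof.} Take $a=c=0$, $b=1$ and $0<k\le1$. Then $Q_1=-k\ka$, $Q_2=Q_3=0$ and $Q_4=r>0$. By \eqref{id} and Lemma 3.1,
$$\frac12\int_\si(\ka z_s^2+z_\phi^2)\nu_s\le k\iint_{\O^+}\ka z_s^2\le Ck .$$
Letting $k\to0$ shows that $\nabla u=0$ on the nonempty open part of $\si$ where $\nu_s>0$. Unique continuation for elliptic equations with bounded potential gives $u=0$ in $\O^+$. Then $u=S(|u|^{p-1}u)$ in $\O^-$. By Lemma 2.1, $n(x)=\|u\|_{L^\infty(\{x_1\le x\})}$ satisfies $n(x)^q\le C\int_{-\ell}^xn^q$. Hence $u=0$. \hfill$\square$

\medskip
We call a regular star-shaped domain {\it monotone with opening $\omega$} if $\th<\omega$ in $\O^+$ and $\nu_\phi\ge0$ on $\si$. Examples are the lenses
\begin{equation}\label{lens}
\O^+=\{0<\th<\omega,\ \ e^s\sin\omega<\ell\sin(\omega-\th)\},\qquad0<\omega\le\pi/2 .
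\end{equation}
In the $(x,\rho)$-plane these are circular segments over $AB$. The case $\omega=\pi/2$ is the normal domain.

\hd{Theorem 5.2.} {\it For each $\omega\in(0,\pi/2]$ there is $p_2(\omega)<p_S$ such that, for $p\ge p_2(\omega)$, \eqref{P} has only the zero solution in every monotone domain with opening $\omega$. One can take $p_2(\omega)\to1$ as $\omega\to0$. If $m=1$, one can take $p_2(\pi/2)=8$.}

\hd{Proof.} By Theorem 3.2, it suffices to find $k>2\be$ and $a,b,c$, with the regularity and the behaviour near $-\phi_\infty$ required there, such that
\begin{equation}\label{goal}
b'=-k\ka c,\qquad b,\ c,\ c'\ge0,\qquad Q_1,Q_2,Q_4\ge0,\qquad Q_3>0
\end{equation}
for almost every $\phi$ that occurs in $\O$. Note that $\La>0$. Only $Q_4$ depends on $p$, and
$$Q_4=(p+1)(jb+a)-2(j+\al)b-c' .$$
So \eqref{goal} implies $jb+a\ge0$. Hence, if \eqref{goal} holds for one $p$, it holds for all larger $p$.

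We write $a_0,b_0,c_0$ for the values at $\phi=0$, and put $W=\int_0^\phi\ka c\,d\phi\ge0$. All our choices satisfy $a'(0\pm)=0$, so $a'$ is Lipschitz.

\hd{Part 1. The hyperbolic region.} Let $\mu>0$ and $0<c_0<\mu\phi_\infty$. For $\phi\le0$ define
$$c=(c_0+\mu\phi)_+,\qquad b=b_0-kW,\qquad a=a_0+\La W .$$
Then $b'=-k\ka c$, and
$$Q_1=\tfrac12\ka'c+|\ka|\big(kb+a-\tfrac12c'\big),\qquad Q_3=\La\ka a .$$
Since $\ka'\ge0$ and $0\le c'\le\mu$, \eqref{goal} holds for $\phi<0$ provided that
\begin{equation}\label{hyp}
-2a\ge\mu,\qquad2(kb+a)\ge\mu,\qquad rb+(p+1)a\ge\mu .
\end{equation}
For fixed $\mu$, we have $\sup_{\phi\le0}W\to0$ as $c_0\to0$.

\hd{Part 2. Small openings.} Fix $p>1$, and take $a_0=-1$ and $b_0=\mu=1$. For large $k$ the inequalities \eqref{hyp} are strict at $\phi=0$. Fix such a $k$. Then fix $c_0>0$ so small that \eqref{hyp} holds for all $\phi\le0$. For $\phi\ge0$ define
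$$c=c_0,\qquad b=1-kW,\qquad a=-1+\La W+2\La\int_0^\phi\!\!\int_0^{\phi_1}\ka\,d\phi_2\,d\phi_1 .$$
Then
$$Q_1=\ka\Big(\frac{2\be c_0Z}Y-kb-a\Big),\qquad Q_2=-a,\qquad Q_3=\La\ka(1+a),\qquad Q_4=rb+(p+1)a .$$
All four are positive for small $\phi>0$, and so is $b$. Thus \eqref{goal} holds if $\omega$ is small enough, depending on $p$. This proves that one can take $p_2(\omega)\to1$.

\hd{Part 3. Openings up to $\pi/2$.} For $0\le\th\le\pi/2$ put
$$J=\frac1Z\int_0^Z(1-\zeta^2)^{-\al/2}\,d\zeta,$$
with $J=1$ at $Z=0$. Since $Y=(1-Z^2)^{\al/2}$, \eqref{YZ} gives $(ZJ)'=-\ka$. Let $J_0$ be the value of $J$ at $\phi=0$. Comparing power series in $Z$, and using $2\be\ge1/3$ and H\"older's inequality, we get
\begin{equation}\label{J}
0\le J-1\le\frac13\Big(\frac1Y-1\Big),\qquad J\le J_0=\int_0^{\pi/2}\sin^{2\be}\vartheta\,d\vartheta\le\Big(\frac\pi2\Big)^{2/3}<\frac32 .
\end{equation}
For $2\be<k<1$ and $\phi\ge0$ define
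$$c=Y+c_0,\qquad b=kZ(1+c_0J),\qquad a=-Z\Big(\frac\al2+c_0\La(J-1)\Big).$$
Then $b'=-k\ka c$, and $b,c,c'\ge0$. From \eqref{YZ} we have
$$(\ka c)'=\ka Z\Big(1+2\be+\frac{4\be c_0}Y\Big),\qquad a'=\Big(\frac\al2-c_0\La\Big)\ka Y+c_0\La\ka .$$
Substituting in \eqref{Q} and using \eqref{J}, we find $Q_2=c_0\La Z(J-1)\ge0$ and
\begin{align}
\frac{Q_1}{\ka Z}&=1-k^2+c_0\Big(\frac{2\be}Y-k^2J+\La(J-1)\Big)\ge1-k^2-c_0\Big(k^2-\frac13\Big),\label{Q1}\\
\frac{Q_3}{\ka Z}&=\frac{1-k^2}4-c_0\La\Big(\frac12+\be+\La(J-1)\Big)\ge\frac{1-k^2}4-c_0\La\Big(\frac12+\be+\frac\La2\Big),\label{Q3}\\
\frac{Q_4}Z&=(k+1)\Big(\frac{(p-1)(k-\al)}2-2\al\Big)+c_0rk+c_0(J-1)\big(rk-(p+1)\La\big).\label{Q4}
\end{align}

Choose $c_0=\frac43(1-k^2)$. Then the right side of \eqref{Q1} is positive. Since $\La\le\frac14-\be^2\le\frac29$, we have $\La(\frac12+\be)\le\frac4{27}$ and $\frac12\La^2\le\frac2{81}$. So the right side of \eqref{Q3} is at least $(1-k^2)(\frac14-\frac{56}{243})>0$.

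At $p=p_S$ we have $r=k\al/\be$ and
$$(p+1)\La\le\frac\al\be\cdot\frac{(1+\al)(2-\al)}4\le\frac9{16}\cdot\frac\al\be .$$
Hence, for $k^2>3/4$,
$$\frac{Q_4}Z\ge\frac\al\be(1-k^2)\Big(\frac43k^2-1\Big)>0 .$$

Continue $a,b,c$ to $\phi<0$ by Part 1 with $\mu=\al/2$. As $k\to1$, we have $c_0\to0$, $b\to1$ and $a\to-\al/2$, uniformly for $\phi\le0$. At $p=p_S$ the three left sides in \eqref{hyp} therefore tend to $\al$, $2-\al$ and $\al$. Fix $k$ so close to $1$ that these inequalities are strict. Then \eqref{hyp} and $Q_4\ge0$ persist for some $p<p_S$. This gives $p_2(\pi/2)<p_S$, and the same exponent serves for all smaller openings.

\hd{Part 4. The case $m=1$, $p=8$.} Here $\al=\frac23$ and $\be=\frac16$. Use the functions of Part 3 with
$$k=\frac56,\qquad c_0=\frac35,\qquad\text{so that}\quad\La=\frac7{48},\quad r=\frac{11}4 .$$
The right side of \eqref{Q1} is $\frac{11}{36}-\frac{13}{60}>0$. That of \eqref{Q3} is $\frac{11}{144}-\frac7{80}\cdot\frac{71}{96}>0$. Formula \eqref{Q4} gives
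$$\frac{Q_4}Z=-\frac{11}8+\frac{11}8+\frac{47}{48}c_0(J-1)\ge0 .$$

For $\phi<0$ take $\mu=\frac12$, so that $c$ is supported in $\phi\ge-\frac65$. There $\ka=Y$ and $Y'=\frac23\sqrt{1+|Y|^3}$. The value $|Y|=1$ is reached at
$$|\phi|=\frac32\int_0^1(1+\zeta^3)^{-1/2}\,d\zeta\ge\frac{21}{16}>\frac65 .$$
Hence $\phi_\infty>\frac65$. On $[-\frac65,0]$ we have $Y'\le1$, and so $|\ka|\le|\phi|$. It follows that
$$W\le\int_0^{6/5}\zeta\Big(\frac35-\frac\zeta2\Big)d\zeta=\frac{18}{125}<\frac16 .$$
Put $\eta=c_0(J_0-1)-W>-\frac16$. Then $b=\frac43+k\eta$ and $a=-\frac13-\La\eta$. The three left sides in \eqref{hyp} are
$$\frac23+\frac7{24}\eta,\qquad\frac{14}9+\frac{79}{72}\eta,\qquad\frac23+\frac{47}{48}\eta .$$
Each exceeds $\frac12$, so \eqref{goal} holds. \hfill$\square$

\section{Proof of Theorem 1.1}

Part (i) is Theorem 5.1. Part (iii) follows from Theorem 4.1 and from Theorem 5.2 with $\omega=\pi/2$.

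For (ii), fix $p\in(1,p_S)$. By Theorem 5.2, the lens \eqref{lens} carries only the zero solution when $\omega$ is small.

To obtain a domain with a positive solution, choose $\pi/2<\th_1<\th_2<\pi$. In the $(s,\th)$-plane, let $D$ be a half-strip $\{\th_1<\th<\th_2\}$ extending to $s=-\infty$ and closed by a smooth convex cap. For small $\ell$, add to $D$ the set $\{0<\th\le\th_1,\ s<\log\ell\}$. Round the re-entrant corner inside $\{x>0,\ e^s<2\ell\}$, keeping $\nu_s\ge0$. Let $\O^+$ be the resulting domain.

Then $\O$ is star-shaped. It is regular, because the part of $\O^+$ in $x\le0$ is a quarter disc of the $(x,\rho)$-plane, on which $x+\ell\ge\rho^2/(2\ell)$. Finally, $\O^+$ agrees with $D$ for $y>C\ell^\al$. By Theorem 4.2, \eqref{P} has a positive solution in $\O$ when $\ell$ is small. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{1} S. Agmon, L. Nirenberg, M. H. Protter, {\it A maximum principle for a class of hyperbolic equations and applications to equations of mixed elliptic-hyperbolic type}, Comm. Pure Appl. Math. 6 (1953), 455--470.
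\bibitem{2} C. Antonini, F. Merle, {\it Optimal bounds on positive blow-up solutions for a semilinear wave equation}, Int. Math. Res. Not. (2001), 1141--1167.
\bibitem{3} E. N. Dancer, {\it Some notes on the method of moving planes}, Bull. Austral. Math. Soc. 46 (1992), 425--434.
\bibitem{4} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, {\it A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982), 41--63.
\bibitem{5} K. O. Friedrichs, {\it Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.
\bibitem{6} B. Gidas, J. Spruck, {\it A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.
\bibitem{7} D. He, I. Witt, H. Yin, {\it On the global solution problem for semilinear generalized Tricomi equations, I}, arXiv:1511.08722.
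\bibitem{8} D. Lupo, K. R. Payne, {\it Existence of a principal eigenvalue for the Tricomi problem}, Electron. J. Differ. Equ. Conf. 5 (2000), 173--180.
\bibitem{9} D. Lupo, K. R. Payne, {\it Critical exponents for semilinear equations of mixed elliptic-hyperbolic and degenerate types}, Comm. Pure Appl. Math. 56 (2003), 403--424.
\bibitem{10} D. Lupo, K. R. Payne, N. Popivanov, {\it Nonexistence of nontrivial solutions for supercritical equations of mixed elliptic-hyperbolic type}, Progr. Nonlinear Differential Equations Appl. 66, Birkh\"auser, Basel, 371--390.
\bibitem{11} D. Lupo, K. R. Payne, N. Popivanov, {\it On the degenerate hyperbolic Goursat problem for linear and nonlinear equations of Tricomi type}, Nonlinear Anal. 108 (2014), 29--56.
\bibitem{12} C. S. Morawetz, {\it A uniqueness theorem for Frankl's problem}, Comm. Pure Appl. Math. 7 (1954), 697--703.
\bibitem{13} C. A. Reyes Pe\~na, O. H. Miyagaki, R. da Silva Rodrigues, {\it Nonexistence results for a degenerate Goursat type problem}, arXiv:2411.03970.
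\bibitem{14} Z. Ruan, I. Witt, H. Yin, {\it On the existence of low regularity solutions to semilinear generalized Tricomi equations in mixed type domains}, arXiv:1409.0707.
\bibitem{15} A. Scholl, {\it On the nonlinear Tricomi problem}, Z. Anal. Anwend. 12 (1993), 677--682.
\bibitem{16} G. Stampacchia, {\it Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.
\bibitem{17} N. M. Tri, {\it Critical Sobolev exponent for degenerate elliptic operators}, Acta Math. Vietnam. 23 (1998), 83--94.
\bibitem{18} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
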